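\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\CS}{\mathcal S}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ff}{F_{\rm fin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Matrix Harry Dym Hierarchies on Arbitrary Adjoint Orbits}
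\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix Harry Dym hierarchy is an $\CS$-hierarchy on the loops in the
nilpotent orbit of $\mathfrak{sl}(2)$. We construct and classify the local
$\CS$-hierarchies of the same Poisson pencil for every simple Lie algebra and
every nonzero adjoint orbit. They always exist, their flows commute, and they
have a zero-curvature representation. On a nilpotent orbit, the number of
independent hierarchies and their exponents are determined by the
Kazhdan--Lusztig map.
\end{abstract}

\section{Introduction}

The Harry Dym (HD) equation
\[
q_t=-\tfrac12\big(q^{-1/2}\big)_{xxx}
\]
is bi-Hamiltonian, and Lorenzoni and Pedroni \cite{LP} obtained its two Poisson
structures by reducing the pencil
\begin{equation}\label{pencil}
P_\la=P_2-\la P_1=\partial_x+[\,\cdot\,,A+\la S]
\end{equation}
on the loop algebra of $\mathfrak{sl}(2)$. Another choice of the constant matrix
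$A$ leads to the Camassa--Holm equation; see also \cite{FLP,LPR}. Fontanelli,
Lorenzoni, Pedroni and Zubelli \cite{FLPZ} then lifted the HD flows themselves.
They solved $P_\la V=0$ on the symplectic leaf of nonzero nilpotent loops and
obtained a two-field system, the matrix HD hierarchy. It is an $\CS$-hierarchy
which does not extend off the leaf.

The pencil \eqref{pencil} makes sense for every simple Lie algebra $\fg$, and
each adjoint orbit $\CO$ gives a leaf. Semisimple orbits lead to the Heisenberg
ferromagnet and its generalizations \cite{ZT,FK}. For other orbits the usual
dressing method does not apply directly. The Drinfeld--Sokolov construction and
its extensions \cite{DS,GHM,DF,DJKV} start from a suitable constant element of
the loop algebra, whereas here the eigenvalues of the Lax matrix depend on the
fields and may grow with several different fractional powers of $\la$.

Our main result, Theorem~\ref{main}, solves $P_\la V=0$ completely in local
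functions, for all $\fg$, all $A$ and all $\CO\neq0$. For a nilpotent orbit the
answer is the following. Let $w$ be the element of the Weyl group attached to
$\CO$ by Kazhdan and Lusztig \cite{KL}, and let $R_0$ be the set of roots fixed
by $w$. Then there are exactly
\[
r=\rk\fg-\rk R_0\ \ge 1
\]
independent local $\CS$-hierarchies. Their exponents are given by the
eigenvalues of $w$ on the annihilator of $R_0$. The hierarchy of \cite{FLPZ} is
the case $\fg=\mathfrak{sl}(2)$, $w=-1$. To our knowledge neither the existence
for all orbits nor the classification was known.

Twisted Cartan subalgebras labelled by Weyl group elements go back to
\cite{KP,KL}, and were used for integrable hierarchies in \cite{GHM,DF}. We also
borrow lattices, block diagonalization and parahoric subgroups from the formal
theory of linear differential equations \cite{GL,Wa,BS}. The new step is a
comparison between a generic differential operator and its matrix of
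coefficients. Diagonalizing that matrix produces derivative terms which need not
be small. We show that the large ones can be absorbed in a Miura-type change of
the fields.

The article is organized as follows.

Section~\ref{prel} recalls $\CS$-hierarchies and fixes the class of local
functions.

Section~\ref{type} attaches a Weyl group element to each leaf and states the
theorem.

Section~\ref{dress} constructs the dressing transformation.

Section~\ref{hier} derives the Hamiltonians and the flows, and shows that there
are no other hierarchies.

Section~\ref{exa} treats $\mathfrak{sl}(n)$ and the minimal nilpotent orbits.

\section{Bi-Hamiltonian preliminaries}\label{prel}

Let $\fg$ be a complex simple Lie algebra with invariant form $(\cdot,\cdot)$
and adjoint group $G$. Let $\fh$, $R$, $W$ be a Cartan subalgebra, its root
system and its Weyl group. Fix any $A\in\fg$. On $\CM=C^\infty(S^1,\fg)$ we have
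the compatible Poisson tensors
\[
P_1=[S,\cdot\,],\qquad P_2=\partial_x+[\,\cdot\,,A].
\]
For an adjoint orbit $\CO\ne0$ put $\CS=C^\infty(S^1,\CO)$. The components of
$\CS$ are symplectic leaves of $P_1$, and we call $\CS$ itself a leaf. The
differences of points of $\CO$ span a nonzero ideal, hence all of $\fg$.

Let $K$ be the field of rational functions on the jet spaces $J^N\CO$, $N\ge0$,
with the total derivative $\partial=\partial_x$. A \emph{local function} is an
element of its algebraic closure $\bar K$. Roots are needed already for the HD
equation. The \emph{order} of $f\in\bar K$ is the least $N$ such that $f$ is
algebraic over $\CC(J^N\CO)$. If $f\notin\CC$ has order $N$, then $f_x$ has
order $N+1$. In particular the constants of $\bar K$ are $\CC$. Put
$\ep=\la^{-1}$. The following is the notion used in \cite{FLPZ}, with local
coefficients and up to a shift of the index.

\begin{defi}
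A \emph{local solution} is a Laurent series
$V=\sum_jV_j\la^{-j}\in\fg(\bar K((\ep)))$ with $P_\la V=0$, that is,
$P_2V_j=P_1V_{j+1}$ for all $j$. It is an \emph{$\CS$-hierarchy} if there are
functionals $H_j$ on $\CS$ with $V_j|_{T\CS}=dH_j$. Its flows are
$S_t=P_1V_j=P_2V_{j-1}$.
\end{defi}

We write $U=A+\la S$, $\nabla_U=\partial-\ad U$ and $\nabla=\nabla_U=P_\la$. The
gauge action is
\[
g*U=\Ad_gU+g_xg^{-1},\qquad \nabla_{g*U}\circ\Ad_g=\Ad_g\circ\nabla_U .
\]
Let $m=2|W|$ and $\tau=\ep^{1/m}$, and let $\sigma$ be the automorphism
$\tau\mapsto e^{2\pi{\rm i}/m}\tau$ of Laurent series in $\tau$. The valuation
is normalized by $\val\ep=1$, and \emph{integral} means $\val\ge0$. Derivations
act on series coefficientwise, so they never lower the valuation.

We shall use two standard facts.
\begin{itemize}
\item[(F1)] Over a Henselian discretely valued field whose residue field is
algebraically closed of characteristic zero, every torsor under a connected
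linear algebraic group has a rational point (Lang and Steinberg, see
\cite[II.3.3, III.2.3]{Se}).
\item[(F2)] Let $k$ be a field and $I\subset G(k[[\ep]])$ the preimage of the
positive Borel subgroup. Then $G(k((\ep)))=\bigcup_\mu G(k[[\ep]])\,\ep^\mu I$,
where $\mu$ runs over the cocharacters of the maximal torus \cite{BT}.
\end{itemize}
We also need to substitute power series into algebraic functions.

\begin{lemma}\label{subst}
Let $k$ be a field of characteristic zero and $k'$ an algebraically closed
field. A ring homomorphism $\iota:k\to k'[[\ep]]$ extends to $\bar k$. It then
gives an embedding $\bar k((\tau))\to k'((\tau))$ which fixes $\tau$, preserves
$\val$ and commutes with $\sigma$. If $k,k'$ are differential fields and $\iota$
commutes with $\partial$, so does the extension.
\end{lemma}

\begin{proof}
Nonzero elements are mapped to units, and a separable polynomial stays separable
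modulo $\ep$. So Hensel's lemma and Zorn's lemma extend $\iota$ to $\bar k$. Put
$\iota(\sum f_i\tau^i)=\sum\iota(f_i)\tau^i$. Finally
$\partial\iota-\iota\partial$ is a derivation vanishing on $k$, hence on
$\bar k$.
\end{proof}

\section{The Weyl group element of a leaf}\label{type}

Fix $e\in\CO$. Let $J$ be the generic element of $\fg$, whose coordinates are
indeterminates, and let $k_0=\overline{\CC(J)}$. The element
\[
U_0=\la e+J
\]
is regular semisimple, because its discriminant is a polynomial in $\la$ which
is nonzero at $\la=0$. It is therefore conjugate to some
$Z\in\fh(k_0((\tau)))$, and $\sigma Z=wZ$ for a unique $w\in W$. Since $\ep U_0$
is integral and reduces to $e$, we have
\begin{equation}\label{Zs}
\val(Z-\la s)>-1,
\end{equation}
where $s\in\fh$ is conjugate to the semisimple part of $e$. The pair $(s,w)$
depends only on $\CO$, up to the action of $W$. Define
\[
R_0=\{\alpha\in R:\ \alpha(s)=0,\ w\alpha=\alpha\},\qquad
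\fl=\fh\oplus\bigoplus_{\alpha\in R_0}\fg_\alpha,\qquad
\fm=\bigoplus_{\alpha\notin R_0}\fg_\alpha .
\]
As $R_0$ is the intersection of $R$ with a linear subspace, $\fl$ is the Lie
algebra of a Levi subgroup $L$. Let $\fz\subset\fh$ be its centre. It contains
$s$ and is stable under $w$. Put
\[
\fa=\{z\in\fz((\tau)):\ \sigma z=wz\}.
\]
This is a vector space of dimension $\dim\fz$ over $\CC((\ep))$. Its elements
are the Laurent series made of terms $\la^\nu z_\nu$, with $z_\nu\in\fz$ and
$wz_\nu=e^{-2\pi{\rm i}\nu}z_\nu$.

\begin{theorem}\label{main}
Let $\CO$ be any nonzero adjoint orbit and let $A\in\fg$. There is a
$\CC((\ep))$-linear bijection $z\mapsto V_z$ from $\fa$ onto the space of all
local solutions, with $V_z$ conjugate to $z$. This space is an abelian Lie
algebra of dimension $r=\rk\fg-\rk R_0\ge1$. Moreover:
\begin{enumerate}
\item[\rm(i)] Every $V_z$ is an $\CS$-hierarchy with local Hamiltonian
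densities. All these hierarchies are defined on one finite covering of a
nonempty open subset of $\CS$.
\item[\rm(ii)] The vector fields $X_z=P_1(V_z)_0$ commute and conserve all the
Hamiltonians. The equation $S_t=X_z$ is equivalent to
\begin{equation}\label{zcr}
[\partial_t-B_z,\ \partial_x-A-\la S]=0,\qquad B_z=\sum_{j<0}(V_z)_j\la^{-j}.
\end{equation}
\item[\rm(iii)] $X_z=0$ if and only if $\val z\ge0$. For $z\neq0$, the flows
$X_{\la^jz}$ of the hierarchy $V_z$ have unbounded differential order.
\item[\rm(iv)] If $\CO$ is nilpotent, then $s=0$ and the class of $w$ is the
image of $\CO$ under the Kazhdan--Lusztig map. In this case some $z\in\fa$
contain fractional powers of $\la$, and no such $V_z$ extends to a local
solution on a neighbourhood in $\CM$.
\end{enumerate}
\end{theorem}

By (iii), the flows form an infinite-dimensional space. They are labelled by
exponents $\nu>0$, and $\nu$ occurs with the multiplicity of
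$e^{-2\pi{\rm i}\nu}$ as an eigenvalue of $w$ on $\fz$.

We begin the proof by choosing an element which conjugates $Z$ to $U_0$. Let
$\dot w\in G$ be a Tits lift of $w$, so that $\dot w^m=1$. Write
$\dot w=c\exp(2\pi{\rm i}y)c^{-1}$ with $c\in G$ and $y\in\fh$ in the closed
fundamental alcove: $0\le\alpha(y)\le1$ for all positive roots $\alpha$. Then
$my$ is a cocharacter and, as in \cite{KP}, the element
$b=c\,\ep^{y}\in G(\CC((\tau)))$ satisfies
\begin{equation}\label{b}
\sigma b=\dot w\,b,\qquad \Ad_b({\rm Lie}\,I)\subset\fg[[\tau]] .
\end{equation}
Thus $\Ad_{b^{-1}}Z$ is fixed by $\sigma$. The elements conjugating it to $U_0$
form a torsor under a torus over $k_0((\ep))$. By (F1) and (F2) we get
\begin{equation}\label{g0}
U_0=\Ad_{g_0}Z,\qquad g_0=\gamma_1\,\ep^\mu\gamma_2\,b^{-1},\qquad
\sigma g_0=g_0\dot w^{-1},
\end{equation}
with $\gamma_1\in G(k_0[[\ep]])$ and $\gamma_2\in I$.

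The next lemma should be compared with the root valuations of the shallow
elements of \cite{Yun}.

\begin{lemma}\label{roots}
The series $\alpha(Z)$ is integral if and only if $\alpha\in R_0$. Moreover
$\fz\ne0$.
\end{lemma}

\begin{proof}
If $\alpha\in R_0$, then $\alpha(Z)$ is fixed by $\sigma$ and has valuation
greater than $-1$. So it is integral.

Conversely, let $\alpha(Z)$ be integral. Then $\alpha(s)=0$. Define
$t_\alpha\in\fh$ by $(t_\alpha,\cdot)=\alpha$, and put
$t=\Ad_{g_0}t_\alpha$. For $a\in\fg$ let $\partial_a$ be the derivation of $k_0$
with $\partial_aJ=a$. From \eqref{g0},
\[
a=\Ad_{g_0}\big(\partial_aZ+[g_0^{-1}\partial_ag_0,Z]\big),\qquad\text{so}\qquad
(a,t)=\partial_a\,\alpha(Z).
\]
Hence $t$ is integral, and
$t-\sigma t=\Ad_{g_0}(t_\alpha-w^{-1}t_\alpha)$ has positive valuation. Its
eigenvalues in the adjoint representation are complex numbers of positive
valuation, so they vanish. Thus $w\alpha=\alpha$.

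If $\fz=0$, then $Z$ is integral. So is
$(Z,Z)=\la^2(e,e)+2\la(e,J)+(J,J)$, which forces $e=0$.
\end{proof}

\begin{lemma}\label{KLlem}
If $\CO$ is nilpotent, the class of $w$ is the Kazhdan--Lusztig class of $\CO$.
\end{lemma}

\begin{proof}
By definition \cite[\S9.1]{KL}, the latter is the type of $e+\ep J(\ep)$ for all
$J(\ep)$ in a dense open subset of $\fg[[\ep]]$. Here the type is the Weyl group
element by which $\sigma$ acts on a diagonal form. We may take $e$ defined over
$\overline{\mathbb Q}$, so that $Z$ has coefficients in
$\overline{\mathbb Q(J)}$. Choose $J(\ep)$ in the open subset so that the
coordinates of $J(0)$ are algebraically independent over $\overline{\mathbb Q}$.
The substitution $J\mapsto J(\ep)$ maps $\overline{\mathbb Q}(J)$ to
$\CC[[\ep]]$. Its extension $\iota$ from Lemma~\ref{subst} takes $Z$ to a
diagonal form of $\la e+J(\ep)$, and $\sigma\iota(Z)=w\,\iota(Z)$.
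\end{proof}

\section{A dressing transformation}\label{dress}

Put $F=\bar K((\tau))$ and $M=\fg(F)$. Our aim is to gauge $U$ into $\fl$ over
$F$. We first do this over a larger field, and then come back to $F$. We begin
with the classical splitting lemma, cf.\ \cite{Wa,DS}.

\begin{lemma}\label{split}
Let $k$ be a differential field containing $\CC$, let $Z\in\fh(k((\tau)))$ and
let $\rho\in\fg(k[[\tau]])$. Suppose that $\val\alpha(Z)<0$ for the roots of
$\fm$. There is a unique $u\in\tau\fm(k[[\tau]])$ such that $[Z,u]$ is integral
and $e^u*(Z+\rho)\in Z+\fl(k[[\tau]])$. The same holds for any other Levi
subalgebra containing $\fh$.
\end{lemma}

\begin{proof}
Take $v=[Z,u]\in\fm(k[[\tau]])$ as the unknown. Then
$e^u*(Z+\rho)=Z-v+\rho+\Phi(v)$, where
\[
\Phi(v)=-\sum_{i\ge2}\frac{(\ad u)^{i-1}v}{i!}+(e^{\ad u}-1)\rho
+\frac{e^{\ad u}-1}{\ad u}\,u_x .
\]
The inverse of $\ad Z$ on $\fm$ raises the valuation by at least $1/m$, so
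$\Phi$ is a $\tau$-adic contraction. Hence $v={\rm pr}_\fm(\rho+\Phi(v))$ has
exactly one solution.
\end{proof}

\begin{prop}\label{ext}
There are an algebraically closed differential field $k'\supset k_0$, an
embedding $\iota:F\to F'=k'((\tau))$ and an element $g'\in G(F')$ such that
\[
\iota(U)=g'*(Z+\rho'),\qquad \rho'\in\fl(k'[[\tau]]),\qquad
\sigma g'=g'\dot w^{-1}.
\]
The map $\iota$ fixes $\CC((\tau))$, preserves $\val$, and commutes with
$\partial$ and $\sigma$.
\end{prop}

\begin{proof}
Regard the coordinates of $J$ as differential indeterminates, and let $k$ be the
algebraic closure of $\CC(J,J_x,J_{xx},\dots)$. Differentiating $g_0$ in
\eqref{g0} gives
\[
(g_0)_xg_0^{-1}=(\gamma_1)_x\gamma_1^{-1}-\Ad_{g_0}\rho,\qquad
\rho=-\Ad_b\big(\gamma_2^{-1}(\gamma_2)_x\big).
\]
By \eqref{b}, $\rho$ is integral and $\sigma\rho=\Ad_{\dot w}\rho$. Therefore
\begin{equation}\label{miura}
g_0*(Z+\rho)=\la e+J',\qquad
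J'=J+(\gamma_1)_x\gamma_1^{-1}\in\fg(k[[\ep]]).
\end{equation}

The constant term $J'(0)$ equals $J$ plus a linear expression in $J_x$ with
coefficients in $k_0$. We claim that its coordinates are again differentially
independent over $\CC$. Grade $k_0[J_x,J_{xx},\dots]$ by the number of
derivatives. If $Q$ is a nonzero differential polynomial over $\CC$, then
$Q(J'(0))$ and $Q(J)$ have the same lowest homogeneous component. So
$Q(J'(0))\ne0$.

Next, let $\Gamma\in G[[\ep]]$ be the generic arc of $G$ over $k$, and let $k'$
be the algebraic closure of the field generated over $k$ by its coefficients.
Extend $\partial$ to $k'$ by
\[
\Gamma_x=A\Gamma-\Gamma J' .
\]
Then $\Gamma*(\la e+J')=A+\la S'$, with $S'=\Ad_\Gamma e\in\CO(k'[[\ep]])$. The
point $(\Gamma(0),J'(0),\dots,\partial^{N-1}J'(0))$ is generic in $G\times\fg^N$
over $\CC$. The differential equation at $\ep=0$ identifies $G\times\fg^N$ with
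$J^NG$, and $J^NG\to J^N\CO$ is surjective. Hence the jets of $S'(0)$ are generic
in the spaces $J^N\CO$. It follows that $S\mapsto S'$ takes every nonzero
differential polynomial on $\CO$ to a unit of $k'[[\ep]]$. It thus defines a
differential homomorphism $K\to k'[[\ep]]$, which Lemma~\ref{subst} extends to
$\iota$.

We now have $\iota(U)=(\Gamma g_0)*(Z+\rho)$. By Lemma~\ref{roots} we can apply
Lemma~\ref{split}, and uniqueness gives $\sigma u=\Ad_{\dot w}u$. Take
$g'=\Gamma g_0e^{-u}$.
\end{proof}

To return to $F$ we need an object which is insensitive to $\iota$. For a
finite-dimensional $F$-space $N$ with a connection $\nabla$ over $\partial$, set
\[
N^b=\{v\in N:\ \text{the sequence }\nabla^iv\text{ is bounded}\}.
\]
By the Leibniz rule this is a $\nabla$-stable subspace. We study it with
lattices of the kind introduced in \cite{GL}.

\begin{lemma}\label{bdd}
The space $N^b$ is spanned by a $\nabla$-stable lattice, and
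$(N\otimes_FF')^b=N^b\otimes_FF'$.
\end{lemma}

\begin{proof}
Choose a $\bar K[[\tau]]$-lattice $\Lambda_0$ in $N$ and put
$\Lambda_{i+1}=\{v\in\Lambda_i:\nabla v\in\Lambda_i\}$. This is the kernel of the
map $\Lambda_i\to N/\Lambda_i$ induced by $\nabla$, which is
$\bar K[[\tau]]$-linear. Hence the $\Lambda_i$ are lattices, and their formation
commutes with the flat extension of scalars to $k'[[\tau]]$. The intersection
$\Lambda_\infty$ is $\nabla$-stable and spans $N^b$.

For each $p$, the images of the $\Lambda_i$ in the finite-length module
$\Lambda_0/\tau^p\Lambda_0$ stabilize. By completeness, the stable image is that
of $\Lambda_\infty$ (Chevalley's lemma). So
$\Lambda_i\subset\Lambda_\infty+\tau^p\Lambda_0$ for large $i$. These inclusions
persist over $k'[[\tau]]$. Intersecting over $p$, we see that $\Lambda_\infty$
also commutes with the extension of scalars.
\end{proof}

Let $\Ff\subset F$ consist of the series whose coefficients all lie in some
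finitely generated differential $\CC$-subalgebra of $\bar K$. It is a dense
differential subfield containing $\bar K$ and $\CC((\tau))$. Newton iteration
shows that it is Henselian, so it is algebraically closed in its completion $F$.
Working over $\Ff$ will give all the flows a common domain.

\begin{prop}\label{normal}
There is $g\in G(\Ff)$, with $\sigma g=g\dot w^{-1}$, such that
\[
U=g*Y,\qquad Y\in\fl(\Ff),\qquad M^b=\Ad_g\fl(F).
\]
The component $Y_\fz$ of $Y$ in the centre satisfies $\val(Y_\fz-\la s)>-1$.
\end{prop}

\begin{proof}
\emph{Step 1: descent of the centre.}
The operator $\nabla_{Z+\rho'}$ preserves $\fl(k'[[\tau]])$. It also preserves
$\fm(F')$, where it lowers the valuation of every nonzero vector by at least
$1/m$. By Lemma~\ref{bdd},
\begin{equation}\label{Mb}
M^b\otimes F'=\Ad_{g'}\fl(F').
\end{equation}
So $M^b$ is a Lie subalgebra, and its centre $C$ satisfies
$C\otimes F'=\Ad_{g'}\fz(F')$.

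For $z\in\fz$, the element $\Ad_{g'}z$ is a point of $C$ at which the invariant
polynomials of $\fg$ take the same values as at $z$. These conditions define a
finite variety over $F$. Now $\iota(F)$ is algebraically closed in $F'$: the
finite extensions of $F$ are the fields $\bar K((\tau^{1/d}))$, and $F'$ has the
same value group as $F$. Hence $\Ad_{g'}z=\iota(V_z)$ with $V_z\in M$. Extend
$z\mapsto V_z$ linearly to $\fz((\tau))$. From Proposition~\ref{ext},
\begin{equation}\label{Vz}
\nabla V_z=0,\qquad \sigma V_z=V_{w^{-1}\sigma z}.
\end{equation}

\emph{Step 2: $V_z\in\fg(\Ff)$.}
Decompose $M=\bigoplus_\beta M_\beta$ into the joint eigenspaces of the operators
$\ad V_z$, $z\in\fz$, where $\beta\in\fz^*$. They are $\nabla$-stable, and
$M_0=M^b$. Let $q_\beta$ be the trace of a connection matrix of $M_\beta$,
divided by $\dim M_\beta$. A change of basis alters $q_\beta$ by a multiple of a
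logarithmic derivative, which is integral.

Roots with the same restriction to $\fz$ differ by a linear combination of
$R_0$. So, by Lemma~\ref{roots}, $\iota(q_\beta)+\alpha(Z)$ is integral for every
root $\alpha$ with $\alpha|_\fz=\beta$. Thus, for $\beta\ne0$, we have
$\val q_\beta<0$, and $\nabla-q_\beta$ has a stable lattice in
$M_\beta\otimes F'$. By Lemma~\ref{bdd} it has one in $M_\beta$.

Take bases of these lattices and of a stable lattice in $M_0$. Replace the
resulting basis of $M$ by a sufficiently close one in $\fg(\Ff)$. The connection
matrix changes by an integral matrix. So, in blocks of sizes $\dim\fl$ and
$\dim\fm$,
\[
\nabla=\partial+\begin{pmatrix}C_{11}&C_{12}\\C_{21}&C_{22}\end{pmatrix}.
\]
The entries are in $\Ff$, the blocks $C_{11},C_{12},C_{21}$ are integral, and
$C_{22}$ is ${\rm diag}(q_\beta)$ plus an integral matrix. In particular
$\val C_{22}^{-1}>0$. The graph of a matrix $u$ is $\nabla$-stable if and only if
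$u$ solves the Riccati equation
\[
u=C_{22}^{-1}\big(uC_{11}+uC_{12}u-u_x-C_{21}\big).
\]
Iteration from $u=0$ converges to an integral solution. Its coefficients lie in
the differential algebra generated by those of $C_{11},C_{12},C_{21},C_{22}^{-1}$,
so its entries are in $\Ff$. On the graph, $\nabla$ has the integral matrix
$C_{11}+C_{12}u$. The graph is therefore contained in $M^b$, and equals it by
dimension. Hence $M^b$, $C$ and the finite varieties of Step~1 are defined over
$\Ff$, and $V_z\in\fg(\Ff)$.

\emph{Step 3: the gauge transformation.}
For $z\in\fa$, both $V_z$ and $\Ad_{b^{-1}}z$ are fixed by $\sigma$. So the
equations $\Ad_\gamma\Ad_{b^{-1}}z=V_z$, $z\in\fa$, define a subvariety of $G$
over the fixed field $\Ff^\sigma$. It has the $F'$-point $g'b$, and it is a
torsor under the connected group $b^{-1}Lb$. By (F1) it has a point $\gamma$ over
$\Ff^\sigma$. Put $g=\gamma b^{-1}$ and $Y=g^{-1}*U$. Then $V_z=\Ad_gz$ for all
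$z\in\fz$, so \eqref{Vz} gives $[Y,\fz]=0$. That is, $Y\in\fl(\Ff)$.

Finally $\iota(g)=g'\ell$ with $\ell\in L(F')$. With \eqref{Mb}, this gives
$M^b=\Ad_g\fl(F)$. It also gives
$\iota(Y_\fz)=(Z+\rho'-\ell^{-1}\ell_x)_\fz$. The coordinates of
$(\ell^{-1}\ell_x)_\fz$ are logarithmic derivatives of characters of $L$, so they
are integral. The last assertion follows from \eqref{Zs}.
\end{proof}

\section{The hierarchies of a leaf}\label{hier}

By \eqref{Vz}, the series $V_z=\Ad_gz$ with $z\in\fa$ are commuting local
solutions. We now prove the remaining assertions of Theorem~\ref{main}. The first
proposition is the usual dressing argument, as in \cite{DS,FLPZ}.

\begin{prop}\label{exact}
For $z\in\fa$, write $h_z=\la^{-1}(z,Y)=\sum_jh_j\la^{-j}$. Then
$H_j=\int h_j\,dx$ satisfies $dH_j=(V_z)_j|_{T\CS}$, and assertion {\rm(i)} holds.
\end{prop}

\begin{proof}
We have $\sigma Y=\Ad_{\dot w}Y$, so $h_z$ contains only integer powers of $\la$.
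For a variation $\delta$ tangent to $\CS$,
\[
\delta Y=\la\Ad_{g^{-1}}\delta S-\nabla_Y(g^{-1}\delta g).
\]
Since $z$ is constant and commutes with $Y$, this gives
\begin{equation}\label{var}
\delta h_z=(V_z,\delta S)-\la^{-1}\partial(z,g^{-1}\delta g).
\end{equation}

It remains to describe the domain. The coefficients of $g$, $g^{-1}$, $Y$, and
hence of all $V_z$ and $h_z$, lie in one finitely generated differential algebra.
Its generators are regular on a finite \'etale cover $\tilde\Omega$ of a set
$\Omega=\{\Delta\ne0\}\subset J^N\CO$, where $\Delta$ is a differential
polynomial. Their total derivatives are then regular on the pullbacks of
$\tilde\Omega$ to the higher jet spaces. So everything is defined on the pairs
consisting of a loop with $N$-jet in $\Omega$ and a closed lift of that jet to
$\tilde\Omega$. These pairs form a finite covering of an open subset of $\CS$.

To see that it is nonempty, grade by the number of derivatives and let
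$\Delta_{\rm top}$ be the top component of $\Delta$ on $J^N\CO$. Its zero set has
real codimension at least two, so by transversality the jet of some loop $S_0$
avoids it. For every large integer $d$, the jet of $S_0(dx)$ lies in $\Omega$,
and it is a closed curve traversed $d$ times. Its lifts are closed if $d$ is
divisible by the factorial of the degree of the cover.
\end{proof}

The proof that there are no other solutions rests on the following observation.

\begin{lemma}\label{rigid}
A $\nabla$-stable subspace $N\subset M$ with $[S,N]=0$ is zero.
\end{lemma}

\begin{proof}
On $N$ we have $\nabla=P_2$, and $P_2$ is a derivation of the bracket. By
induction, $N$ commutes with all the $P_2^iS$. Consider
$\det(S,P_2S,\dots,P_2^{\dim\fg-1}S)$. Its component with the largest number of
derivatives is the Wronskian of the coordinates of $S$. This is nonzero, since
the coordinates are linearly independent over $\CC$. So the $P_2^iS$ span $M$,
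and $N$ is central in $M$.
\end{proof}

\begin{prop}\label{class}
Every $V\in M$ with $\nabla V=0$ equals $\Ad_gz$ for some $z\in\fz((\tau))$. In
particular, the local solutions are exactly the $V_z$ with $z\in\fa$. If $V\ne0$,
its coefficients have unbounded order.
\end{prop}

\begin{proof}
Take $a\in\fg$ and a new differential indeterminate $\varphi$, and consider the
variation $\delta S=\varphi\,[a,S]$. Write
$\delta V=\sum_{i\ge0}\varphi^{(i)}v_i$ with $v_i\in M$. A coefficient of $V$ of
order $N$ contributes only to $v_0,\dots,v_N$. Hence $v_i\to0$ in the $\tau$-adic
topology. Varying $\nabla V=0$ gives $\nabla\delta V=\la\varphi[[a,S],V]$, that
is,
\[
\nabla v_0=\la[[a,S],V],\qquad v_{i-1}=-\nabla v_i\quad(i\ge1).
\]
Therefore
\begin{equation}\label{key}
\la[[a,S],V]=(-1)^i\nabla^{i+1}v_i\qquad\text{for all }i\ge0 .
\end{equation}

Let $\pi$ be the orthogonal projection onto $M^b=\Ad_g\fl(F)$. It commutes with
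$\nabla$, because $Y\in\fl(F)$. The powers of $\nabla$ preserve a lattice in
$M^b$. Applying $\pi$ to \eqref{key} and letting $i\to\infty$, we get
$\pi[[a,S],V]=0$. So for all $a\in\fg$ and $v\in M^b$,
\[
0=([[a,S],V],v)=(a,[S,[V,v]]).
\]
The subspace $[V,M^b]$ is thus $\nabla$-stable and commutes with $S$. It vanishes
by Lemma~\ref{rigid}. Since $V\in M^b$, we conclude that $V=\Ad_gz$ with
$z\in\fz(F)$. Now $\nabla V=0$ means $z_x=0$, and $\sigma V=V$ means
$\sigma z=wz$.

If the coefficients of $V$ have bounded order, then $v_i=0$ for large $i$, and
\eqref{key} gives $[[a,S],V]=0$. The same argument, with $M$ in place of $M^b$,
gives $[V,M]=0$. So $V=0$.
\end{proof}

\begin{prop}
Assertions {\rm(ii)} and {\rm(iii)} hold.
\end{prop}

\begin{proof}
Write $V,B$ for $V_z,B_z$, and $V',B'$ for the objects attached to another
$z'\in\fa$. Let $t,t'$ be the corresponding times. The recursion relations give
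$\nabla B=\la P_2V_{-1}=\la X_z$. So the flow is $U_t=\nabla B$, which is
\eqref{zcr}. By \eqref{var}, and since $(V',\nabla B)=\partial(V',B)$, the series
$\partial_th_{z'}$ is a total derivative. Thus all the Hamiltonians are
conserved.

Differentiating $\nabla V'=0$ shows that $\partial_tV'-[B,V']$ is annihilated by
$\nabla$, so it lies in $M^b$. It also equals $[g_tg^{-1}-B,V']$, which is
orthogonal to $M^b$. Hence $\partial_tV'=[B,V']$. Taking positive powers of $\la$
and using $[V,V']=0$, we obtain $\partial_tB'-\partial_{t'}B=[B,B']$. Consequently
\[
[\partial_t,\partial_{t'}]U=\nabla[B,B']+[B',\nabla B]-[B,\nabla B']=0 .
\]
This proves (ii).

Suppose that $\val z\ge0$. By Proposition~\ref{normal}, $h_z-(z,s)$ has positive
valuation, so $h_0$ is constant. Then $V_0$ vanishes on $T\CS$ by \eqref{var},
which means $X_z=[S,V_0]=0$.

Conversely, let $[S,V_0]=0$. Observe that if $v\in\fg(\bar K)$ and $P_2v$ has
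order zero, then $v$ is constant. From $P_2V_{-1}=0$ we see that $V_{-1}$ is
constant. From $P_2V_{-2}=[S,V_{-1}]$ we then see that $V_{-2}$ is constant. So
$[S,V_{-1}]=[V_{-2},A]$ is constant on $\CO$. The differences of points of $\CO$
span $\fg$, so $V_{-1}=0$. Repeating the argument gives $V_j=0$ for all $j<0$.
Hence $V$ is integral, and so are its eigenvalues $\alpha(z)$.

Finally, $X_{\la^jz}=P_2V_{j-1}$ has order one more than $V_{j-1}$ whenever the
latter is not constant. These orders are unbounded by Proposition~\ref{class}.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
The first sentence is Lemma~\ref{KLlem}. If $w=1$, then $R_0=R$, contrary to
Lemma~\ref{roots}. So $(w-1)\fh$ is a nonzero subspace of $\fz$, and it gives
elements of $\fa$ with fractional powers of $\la$.

Suppose that $V_z$ extends to a solution $V$ whose coefficients are holomorphic
functions of the jets of $S\in\fg$, over a connected open subset of some
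$J^N\fg$. The invariant polynomials of $V$ have zero total derivative, so they
keep the values they take at $z$. Evaluate $V$ on an analytic germ $S(x)$ in this
domain with $S(0)$ regular semisimple. Diagonalize $S(x)$ and apply
Lemma~\ref{split} with the Levi subalgebra $\fh$. This gauges $U$ into $\fh$, and
no fractional powers of $\la$ occur. In this gauge every solution is a constant
element of $\fh((\ep))$. Hence $z$ is $W$-conjugate to an element of $\fh((\ep))$
and has no fractional powers.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{rem}
The Hamiltonians are constant along the distribution
$E=P_2({\rm Ker}P_1)\cap T\CS$ used in bi-Hamiltonian reduction. Indeed, if
$P_1v=0$, then
$\int(V_j,P_2v)\,dx=-\int(P_1V_{j+1},v)\,dx=0$. So, wherever $\CS/E$ is a
manifold, the hierarchies project onto it by \cite[Proposition~1]{FLPZ} and its
extension to $\CS$-hierarchies stated there.
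\end{rem}

\begin{rem}
In \cite[Remark~1]{FLPZ} it is suggested that the HD case lacks a zero-curvature
representation analogous to the KdV one. Equation \eqref{zcr} provides one with a
spectral parameter. It has the form familiar from the Heisenberg ferromagnet
\cite{ZT}.
\end{rem}

\section{Examples}\label{exa}

The Kazhdan--Lusztig map is injective and is known for all simple Lie algebras
\cite{Sp1,Sp2,Yun}. So Theorem~\ref{main} gives the number $r$ and the exponents
for every nilpotent leaf. For a semisimple orbit, $w=1$ and $\fz$ is the centre
of the centralizer of $s$, and we recover the hierarchies of Heisenberg type.

Let $\fg=\mathfrak{sl}(n)$, and let $\CO$ be nilpotent with Jordan blocks of
sizes $n_1,n_2,\dots$, of which $p$ have size one. Then $w$ is a permutation with
cycles of lengths $n_1,n_2,\dots$ \cite{KL,Sp1}. Hence
\[
r=n-\max(p,1).
\]
Each block with $n_i\ge2$ contributes the exponents $\frac1{n_i},\frac2{n_i},\dots$.
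If $p=0$, one copy of each integer exponent must be removed.

Now let $\fg$ be arbitrary and let $\CO$ be the minimal nilpotent orbit. Let
$\theta$ be the highest root and $(e,\theta^\vee,f)$ its
$\mathfrak{sl}(2)$-triple, normalized by $(e,f)=1$. Write $S=\Ad_\gamma e$ and
$\gamma^{-1}*U=\la e+J$. The function $\kappa=(e,J)$ is determined by
\[
[S,P_2S]=-2\kappa S .
\]
Conjugation by $\la^{-\theta^\vee/4}$ turns $\la e+J$ into
$\la^{1/2}(e+\kappa f)+\la^{1/4}J_{-1}+O(1)$, where $J_{-1}$ is the component of
$J$ of degree $-1$ for $\ad\theta^\vee$. The element $e+\kappa f$ is conjugate to
$\sqrt\kappa\,\theta^\vee$, and $J_{-1}$ lies in the image of $\ad(e+\kappa f)$.
So the term in $\la^{1/4}$ can be removed, and Lemma~\ref{split} gives the form
$\sqrt{\la\kappa}\,\theta^\vee+O(1)$, both for conjugation and for the gauge
action. By Lemma~\ref{roots}, $R_0$ consists of the roots orthogonal to $\theta$.
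Since $w$ fixes $R_0$ and reverses $\theta$, it is the reflection in $\theta$.
Thus $r=2$ for $\mathfrak{sl}(n)$ with $n\ge3$, and $r=1$ in all other cases.

Undoing these transformations for $z=\la^{1/2}\theta^\vee$, we find
$V_z=\la\kappa^{-1/2}S+O(1)$. The first flow and its Hamiltonian are
\[
S_t=P_2\big(\kappa^{-1/2}S\big),\qquad H_0=2\int\sqrt\kappa\,dx .
\]
For $S=\left(\begin{smallmatrix}p&q\\-p^2/q&-p\end{smallmatrix}\right)$ and
$A=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ one has
$\kappa=p_x+q-pq_x/q$, and these are the formulas of \cite{FLPZ}.

The second hierarchy for $\mathfrak{sl}(n)$, $n\ge3$, has no counterpart in
$\mathfrak{sl}(2)$. Take $A=0$ and $z={\rm diag}(1,0,\dots,0,1)-2/n$. Then
$V_z+2/n=\Pi_0+\ep\Pi_1+\cdots$ is a projector of rank two, integral by the proof
of (iii). Multiplication by it fixes $V_{\la^{1/2}\theta^\vee}$, so
$\Pi_0S=S\Pi_0=S$. Write $S=\xi\eta^T$ with $\eta^T\xi=0$. From $\Pi_0\xi=\xi$
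and $(\Pi_0)_x=[S,\Pi_1]$ we see that $(1-\Pi_0)\xi_x$ is a multiple of $\xi$,
hence zero. In the same way $\Pi_0$ fixes $\eta^T$ and $\eta_x^T$. These
conditions determine $\Pi_0=2S_x^2/\tr S_x^2$. The flow of exponent one is
therefore
\[
S_t=\left(\frac{2S_x^2}{\tr S_x^2}\right)_x,\qquad S^2=0,\quad \rk S=1 .
\]
Its Lax pair is $\partial_x-\la S$, $\partial_t-\la\Pi_0$.

\begin{thebibliography}{99}

\bibitem{BS} C.~L.~Bremer and D.~S.~Sage, \emph{A theory of minimal $K$-types for
flat $G$-bundles}, arXiv:1306.3176.

\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local
I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{DF} F.~Delduc and L.~Feh\'er, \emph{Regular conjugacy classes in the Weyl
group and integrable hierarchies}, J. Phys. A \textbf{28} (1995), 5843--5882.

\bibitem{DJKV} A.~De Sole, M.~Jibladze, V.~G.~Kac and D.~Valeri,
\emph{Integrability of classical affine $W$-algebras}, arXiv:2007.01244.

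\bibitem{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem{FLP} L.~Fontanelli, P.~Lorenzoni and M.~Pedroni, \emph{A 3-component
extension of the Camassa--Holm hierarchy}, arXiv:nlin/0604040.

\bibitem{FLPZ} L.~Fontanelli, P.~Lorenzoni, M.~Pedroni and J.~P.~Zubelli,
\emph{Bi-Hamiltonian aspects of a matrix Harry Dym hierarchy},
arXiv:nlin/0612002.

\bibitem{FK} A.~P.~Fordy and P.~P.~Kulish, \emph{Nonlinear Schr\"odinger equations
and simple Lie algebras}, Comm. Math. Phys. \textbf{89} (1983), 427--443.

\bibitem{GL} R.~G\'erard and A.~H.~M.~Levelt, \emph{Invariants mesurant
l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations
diff\'erentielles lin\'eaires}, Ann. Inst. Fourier \textbf{23} (1973), 157--195.

\bibitem{GHM} M.~F.~de Groot, T.~J.~Hollowood and J.~L.~Miramontes,
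\emph{Generalized Drinfel'd--Sokolov hierarchies}, Comm. Math. Phys. \textbf{145}
(1992), 57--84.

\bibitem{KP} V.~G.~Kac and D.~H.~Peterson, \emph{112 constructions of the basic
representation of the loop group of $E_8$}, in: Symposium on Anomalies, Geometry,
Topology, World Scientific, 1985, 276--298.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag
manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem{LP} P.~Lorenzoni and M.~Pedroni, \emph{On the bi-Hamiltonian structures
of the Camassa--Holm and Harry Dym equations}, arXiv:nlin/0407057.

\bibitem{LPR} P.~Lorenzoni, M.~Pedroni and A.~Raimondo, \emph{Poisson pencils:
reduction, exactness, and invariants}, arXiv:1811.11830.

\bibitem{Se} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Sp1} N.~Spaltenstein, \emph{Polynomials over local fields, nilpotent
orbits and conjugacy classes in Weyl groups}, Ast\'erisque \textbf{168} (1988),
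191--217.

\bibitem{Sp2} N.~Spaltenstein, \emph{On the Kazhdan--Lusztig map for exceptional
Lie algebras}, Adv. Math. \textbf{83} (1990), 48--74.

\bibitem{Wa} W.~Wasow, \emph{Linear Turning Point Theory}, Springer, 1985.

\bibitem{Yun} Z.~Yun, \emph{Minimal reduction type and the Kazhdan--Lusztig map},
arXiv:2010.13642.

\bibitem{ZT} V.~E.~Zakharov and L.~A.~Takhtadzhyan, \emph{Equivalence of the
nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet},
Theor. Math. Phys. \textbf{38} (1979), 17--23.

\end{thebibliography}

\end{document}
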